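\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,mathptmx,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\p}{\ensuremath{\mathrm{P}}}
\newcommand{\np}{\ensuremath{\mathrm{NP}}}
\newcommand{\conp}{\ensuremath{\mathrm{coNP}}}
\newcommand{\thetatwo}{\ensuremath{\Theta_2^p}}
\newcommand{\sigmatwo}{\ensuremath{\Sigma_2^p}}
\newcommand{\mc}[1]{\textup{\textsc{MC-#1}}}
\newcommand{\msc}[1]{\textup{\textsc{MSC-#1}}}
\newcommand{\bl}{\overline{\ell}}
\newcommand{\bv}{\overline{v}}

\title{A Short Proof of the Hardness of Minimal\\ Unidirectional Covering Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
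\maketitle

\begin{abstract}
Upward and downward covering sets are two ways of selecting a stable set
of alternatives from a dominance graph. Baumeister, Brandt, Fischer,
Hoffmann, and Rothe gave complexity bounds for 24 problems about minimal
and minimum-size sets of these kinds. We prove all of their bounds from a
single lemma, which needs one small construction for each direction. The
lemma identifies the covering sets of a graph with certain partial truth
assignments of a formula, and the identification is the same in both
directions. The shorter proof also yields more. Membership in some minimal
upward or downward covering set, previously known to be \thetatwo-hard, is
\sigmatwo-complete. Membership in some, or in all, minimum-size downward
covering sets, previously known to be \conp-hard, is \thetatwo-complete.
\end{abstract}

\section{Introduction}

When alternatives are compared in pairs, for instance by majority vote, it
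can happen that each of them loses to another. Social choice theory then
looks for a set of alternatives that is stable as a whole. Covering sets,
introduced for tournaments by Dutta~\cite{Dut88}, are one such notion: no
member of the set is covered within it, and every outsider would be
covered upon joining. If ties are allowed, ``$y$ covers $x$'' has two
one-sided readings. Both require that $y$ dominate $x$. The \emph{upward}
reading adds that the dominators of $y$ dominate $x$, and the
\emph{downward} reading adds that $y$ dominates whatever $x$ does.

Brandt and Fischer~\cite{BF08} showed that, under either reading, it is
\np-hard to tell whether an alternative belongs to some minimal covering
set. Baumeister et al.~\cite{BBFHR} improved this to \thetatwo-hardness,
with \sigmatwo{} as an upper bound, as part of a study of 24 decision and
search problems. Their proof uses six graph constructions. For each
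direction, it takes a reduction from~\cite{BF08}, adds a second one
designed for \conp-hardness, and links many copies of the two in order to
apply a criterion of Wagner~\cite{Wag87}. We know of no shorter proof in
the literature.

This paper gives a proof with one construction for each direction, and
with no linking of graphs. We determine \emph{all} covering sets of the
two graphs, minimal or not, and find the same description in both cases.
From then on the direction plays no role, and every lower bound follows by
choosing a formula and a subset of its variables. The only outside results
we use are the Cook--Levin theorem and the standard complete problem
for~\sigmatwo.

\section{Definitions and Notation}
\label{sec:prelims}

A \emph{dominance graph} $(A,\succ)$ consists of a finite nonempty set of
alternatives and an asymmetric relation on it. If $y\succ x$, then $y$
\emph{dominates} $x$, or is a \emph{dominator} of~$x$.

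\begin{definition}[Covering Relations]
Let $B\subseteq A$ and $x,y\in B$ with $y\succ x$. Then $y$ \emph{upward
covers} $x$ in $B$ if $z\succ y$ implies $z\succ x$ for all $z\in B$, and
$y$ \emph{downward covers} $x$ in $B$ if $x\succ z$ implies $y\succ z$ for
all $z\in B$.
\end{definition}

\begin{definition}[Covering Set]
Fix one of the two directions. A set $B\subseteq A$ is a \emph{covering
set} if no $x\in B$ is covered in $B$ (internal stability) and every
$x\in A-B$ is covered in $B\cup\{x\}$ (external stability). It is
\emph{minimal} if no proper subset of it is a covering set, and
\emph{minimum-size} if no covering set has fewer elements.
\end{definition}

Say that $B$ \emph{excludes} $x\in A$ if some $y\in B$ covers $x$ in
$B\cup\{x\}$. In checking this it suffices to consider $z\in B$, since for
$z=x$ both implications above are vacuous. The two stability conditions
now merge into one:
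\begin{equation}
\label{eq:fix}
\text{$B$ is a covering set}
\iff
A-B=\{x\in A\mid \text{$B$ excludes $x$}\}.
\end{equation}

The following problems are those of~\cite{BBFHR}. Each has a dominance
graph as part of its input.
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item \mc{Size}: Given $k$, has some minimal covering set at most $k$
  elements?
\item \mc{Member}: Given $d\in A$, does some minimal covering set
  contain~$d$?
\item \mc{Member-All}: Given $d\in A$, does every minimal covering set
  contain~$d$?
\item \mc{Unique}: Is there exactly one minimal covering set?
\item \mc{Test}: Given $M\subseteq A$, is $M$ a minimal covering set?
\item \mc{Find}: Output a minimal covering set.
\end{enumerate}
Writing MSC for MC replaces ``minimal'' with ``minimum-size.'' Each of
these twelve problems has an upward and a downward version.\footnote{A
graph may have no downward covering set. We then regard the answer to
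\textsc{Member-All} as yes. For \msc{Member-All}, the algorithm
in~\cite{BBFHR} answers no in this case. Our bounds for that problem hold
under either convention, because our algorithm detects the case and our
reductions never produce it.}

Hardness refers to polynomial-time many-one reductions. The class
\thetatwo{} consists of the problems solvable in polynomial time with one
round of parallel queries to SAT (see~\cite{Wag90}), and
$\sigmatwo=\np^{\np}$. Thus
$\np\cup\conp\subseteq\thetatwo\subseteq\sigmatwo$. We use two classical
facts.
\begin{itemize}
\item (Cook--Levin~\cite{Coo71}.) SAT is \np-complete. More precisely,
  given an input $w$ and a length $r$ in unary, a fixed \np{} predicate
  $R(w,b)$ with $b\in\{0,1\}^r$ can be turned in polynomial time into a
  formula in conjunctive normal form (CNF), whose variables include
  $b_1,\dots,b_r$, such that $b$ extends to a satisfying assignment if and
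  only if $R(w,b)$ holds.
\item (Stockmeyer~\cite{Sto76}, Wrathall~\cite{Wra76}.) Given a CNF
  formula and a subset $X$ of its variables, it is \sigmatwo-complete to
  decide whether some truth assignment to $X$ has no satisfying extension.
\end{itemize}

\section{Results and Discussion}

\subparagraph{Results.}
One table serves for both directions.

\begin{theorem}
\label{thm:results}
For upward and for downward covering sets alike, the problems of
Section~\ref{sec:prelims} obey the bounds in Table~\ref{tab:results}. The
lower bounds hold even for graphs that are guaranteed to have a covering
set.
\end{theorem}

\begin{table}[ht]
\centering
\small
\begin{tabular}{lll}
\toprule
Problem type & MC (minimal) & MSC (minimum-size)\\
\midrule
\textsc{Size} & \np-complete & \np-complete\\
\textsc{Member} & \sigmatwo-complete$^{\,a}$ & \thetatwo-complete$^{\,b}$\\
\textsc{Member-All} & \conp-complete & \thetatwo-complete$^{\,b}$\\
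\textsc{Unique} & \conp-hard and in \thetatwo$^{\,c}$
  & \conp-hard and in \thetatwo\\
\textsc{Test} & \conp-complete & \conp-complete\\
\textsc{Find} & not in polynomial time unless $\p=\np$
  & not in polynomial time unless $\p=\np$\\
\bottomrule
\end{tabular}
\caption{Bounds for both directions. Unmarked entries agree
with~\cite{BBFHR}. The marked entries improve on the following bounds
given there: (a)~\thetatwo-hard and in \sigmatwo; (b)~for the downward
direction, \conp-hard and in \thetatwo; (c)~\conp-hard and in \sigmatwo.}
\label{tab:results}
\end{table}

Theorem~\ref{thm:results} contains the main theorem of~\cite{BBFHR}
(Theorem~3.1 in the arXiv version of July 2009) and strengthens six of its
24 entries. The exact complexity of the \textsc{Unique} problems remains
open. Section~\ref{sec:constructions} gives the two constructions, and
Section~\ref{sec:proofs} derives the theorem from them.

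\subparagraph{Discussion.}
Many of our ingredients are borrowed. Representing a variable by an even
cycle is due to Brandt and Fischer~\cite{BF08}, and our downward variable
gadget is exactly theirs. From Baumeister et al.~\cite{BBFHR} we take the
idea that an unsatisfied clause should force other alternatives into the
set, the three-cycle that keeps clauses from covering anything, and the
use of undominated alternatives to test a conjunction. Our treatment of
\textsc{Find} and most of our upper bounds also follow their arguments.

Letting unsatisfied clauses act on only some of the variables is a known
way to reach the second level of the polynomial hierarchy; compare the
saturation technique of Eiter and Gottlob~\cite{EG95}. In particular, if
dominance is read as attack, our upward graph is a variant of the
reductions for preferred extensions in argumentation theory by Dimopoulos
and Torres~\cite{DT96} and by Dunne and Bench-Capon~\cite{DB02}. The
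encoding of oracle answers by an optimal assignment in
Theorem~\ref{thm:theta} is a standard argument in the style of
Krentel~\cite{Kre88}.

What we add is a pair of graphs whose covering sets have the same explicit
description. The main saving comes from allowing \emph{partial}
assignments in that description. Inclusion between covering sets then
becomes extension of assignments, so minimality needs no separate analysis
of the graphs.

\section{Constructions}
\label{sec:constructions}

Let $\varphi$ be a CNF formula over a set $V$ of at least two variables,
not all of which need occur in it, and let $V$ be partitioned into two
possibly empty sets $X$ and~$Y$. Let $C$ be the set of clauses, where
repeated clauses count as distinct. A \emph{$Y$-literal} is a literal
whose variable is in~$Y$, and $\bl$ is the complement of the
literal~$\ell$.

An \emph{assignment} is a set $\alpha$ of literals without a complementary
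pair; it may leave variables unassigned. It \emph{satisfies} a clause if it
contains one of its literals, and satisfies $\varphi$ if it satisfies all
clauses. A \emph{model} is an assignment to all of $V$ that
satisfies~$\varphi$. We call $\alpha$ \emph{legal} if
\[
\text{$\alpha$ satisfies $\varphi$}\qquad\text{or}\qquad
\text{$\alpha$ contains no $Y$-literal.}
\]

In both graphs, the set $A$ of alternatives consists of the clauses, a
triple $T_\ell=\{\ell_0,\ell_1,\ell_2\}$ for each literal $\ell$ over~$V$,
and an auxiliary set $K$ that depends on the direction. Subscripts are
taken modulo~3. An assignment $\alpha$ determines a set of alternatives by
deleting its false literals and its satisfied clauses:
\[
B_\alpha \;=\; A-\Bigl(\,\bigcup_{\ell\in\alpha}T_{\bl}\;\cup\;
\{c\in C\mid \text{$\alpha$ satisfies $c$}\}\Bigr).
\]

\begin{lemma}
\label{lem:main}
For each direction, a set $K$ and a dominance relation on $A$ can be
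computed from $(\varphi,X,Y)$ in polynomial time so that the covering sets
are precisely the sets $B_\alpha$ with $\alpha$ legal.
\end{lemma}

The two directions are Claims~\ref{cla:up} and~\ref{cla:down} below.
Figure~\ref{fig:gadgets} illustrates the graphs.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=latex,
  alt/.style={circle,draw,minimum size=7mm,inner sep=0pt,font=\small}]
\foreach \s/\shift in {u/0,d/6.5}{
  \begin{scope}[xshift=\shift cm]
  \node[alt] (\s0) at (90:1.9)   {$v_0$};
  \node[alt] (\s1) at (30:1.9)   {$\bv_1$};
  \node[alt] (\s2) at (-30:1.9)  {$v_2$};
  \node[alt] (\s3) at (-90:1.9)  {$\bv_0$};
  \node[alt] (\s4) at (-150:1.9) {$v_1$};
  \node[alt] (\s5) at (150:1.9)  {$\bv_2$};
  \node[alt] (\s6) at (0,0)      {$c$};
  \foreach \x/\y in {0/1,1/2,2/3,3/4,4/5,5/0}{\draw[->] (\s\x)--(\s\y);}
  \end{scope}}
\foreach \x/\y in {0/6,6/2,6/5}{\draw[->,thick] (u\x)--(u\y);}
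\foreach \x/\y in {0/2,2/4,4/0,1/3,3/5,5/1}{\draw[->] (d\x)--(d\y);}
\foreach \x/\y in {6/0,6/3,2/6,5/6}{\draw[->,thick] (d\x)--(d\y);}
\end{tikzpicture}
\caption{A variable $v\in Y$ and a clause $c$ in which it occurs
positively, in the upward graph (left) and the downward graph (right). The
set $K$ is not shown.}
\label{fig:gadgets}
\end{figure}

\subsection{Upward Covering Sets}

\begin{construction}
\label{cons:up}
Let $K=\{a_0,a_1,a_2\}$. For all literals $\ell$, clauses $c$, and
subscripts $i$, put
\begin{itemize}
\setlength{\itemsep}{0pt}
\item $\ell_i\succ\bl_{i+1}$;
\item $\ell_0\succ c$ if $\ell$ occurs in $c$;
\item $c\succ\ell_2$ if $\ell$ is a $Y$-literal (whether or not it occurs
  in $c$);
\item $a_i\succ a_{i+1}$ and $a_0\succ c$.
\end{itemize}
\end{construction}

\begin{claim}
\label{cla:up}
The upward covering sets of Construction~\ref{cons:up} are the sets
$B_\alpha$ with $\alpha$ legal.
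\end{claim}

\begin{proof}
Place $\ell_i$ and $a_i$ on level $i$ and the clauses on level~1. Every
edge goes up one level modulo~3. Hence $\succ$ is asymmetric, and the two
ends of an edge have no common dominator. Call $y\in B$ a \emph{source}
of $B$ if no member of $B$ dominates it. Then $B$ excludes exactly the
alternatives dominated by its sources.

Let $B$ be a covering set. If $a_i\notin B$, then its only dominator
$a_{i-1}$ is a source, and so $a_{i-2}\notin B$. Repeating this step gives
$a_{i-4}=a_{i-1}\notin B$, a contradiction. Thus $K\subseteq B$, and no
member of $K\cup C$ is a source.

Suppose that $\bl_i\notin B$. The source dominating it can only be
$\ell_{i-1}$, and so $\bl_{i-2}\notin B$. Repeating this step shows that
$T_{\bl}$ is disjoint from $B$ and that $T_\ell$ consists of sources.
Therefore $\alpha=\{\ell\mid T_{\bl}\not\subseteq B\}$ is an assignment.
For $\ell\notin\alpha$, no $\ell_i$ is a source, since $\bl_{i-1}\in B$
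dominates it. The set of sources is thus $\bigcup_{\ell\in\alpha}T_\ell$.
These alternatives dominate exactly $A-B_\alpha$, so $B=B_\alpha$
by~\eqref{eq:fix}. If $\alpha$ contains a $Y$-literal $\ell$, then
$\ell_2$ is a source, so $B_\alpha$ contains no clause and $\alpha$
satisfies~$\varphi$. Hence $\alpha$ is legal.

Conversely, let $\alpha$ be legal. As $K\subseteq B_\alpha$, no member of
$K\cup C$ is a source of $B_\alpha$, and as before neither is any $\ell_i$
with $\ell\notin\alpha$. For $\ell\in\alpha$, each $\ell_i$ is a source:
it lies in $B_\alpha$, its dominator $\bl_{i-1}$ does not, and if $\ell$
is a $Y$-literal then, by legality, no clause does. So the set of sources
is again $\bigcup_{\ell\in\alpha}T_\ell$, and \eqref{eq:fix} holds.
\end{proof}

\subsection{Downward Covering Sets}

\begin{construction}
\label{cons:down}
Let $K$ contain a \emph{guard} $g_\ell$ for each literal~$\ell$. For all
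literals $\ell,p$, clauses $c$, and subscripts $i$, put
\begin{itemize}
\setlength{\itemsep}{0pt}
\item $\ell_i\succ\bl_{i+1}$ and $\ell_i\succ\ell_{i-1}$;
\item $c\succ\ell_0$ (whether or not $\ell$ occurs in $c$);
\item $\ell_2\succ c$ if $\ell$ is a $Y$-literal (whether or not it occurs
  in $c$);
\item $g_\ell\succ c$ if $\ell$ occurs in $c$, and $g_\ell\succ p_0$ if
  $p\neq\bl$.
\end{itemize}
\end{construction}

The relation is asymmetric. Guards have no dominators, and the dominators
of the other alternatives are as follows.
\begin{center}
\begin{tabular}{cl}
\toprule
Alternative & Dominators\\
\midrule
$\ell_0$ & $\bl_2$, $\ell_1$, all clauses, all guards except $g_{\bl}$\\
$\ell_1$ & $\bl_0$, $\ell_2$\\
$\ell_2$ & $\bl_1$, $\ell_0$\\
$c$ & $g_\ell$ for each $\ell$ in $c$, and $p_2$ for each $Y$-literal $p$\\
\bottomrule
\end{tabular}
\end{center}

\begin{claim}
\label{cla:down}
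The downward covering sets of Construction~\ref{cons:down} are the sets
$B_\alpha$ with $\alpha$ legal.
\end{claim}

\begin{proof}
We begin with three observations about a set $B\subseteq A$.
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item[(i)] If $\ell_{i-1}\in B$, then $B$ does not exclude $\ell_i$.
\item[(ii)] If $B$ contains a clause and $\ell$ is a $Y$-literal, then $B$
  does not exclude $\ell_2$.
\item[(iii)] If $B-C=B_\alpha-C$ for an assignment $\alpha$, then $B$
  excludes a clause $c$ if and only if $\alpha$ satisfies~$c$.
\end{enumerate}
In (i) and (ii), the alternative in question dominates a member of $B$
with which, by the table, it has no common dominator. Hence nothing covers
it. For (iii), the members of $B$ dominated by $c$ are the alternatives
$\ell_0\in B$. There is at least one for each variable, so at least two in
all. An alternative $p_2$ dominates at most one of them and cannot
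cover~$c$. A guard $g_\ell$ with $\ell$ in $c$ covers $c$ if and only if
$\bl_0\notin B$, that is, if and only if $\ell\in\alpha$.

Let $B$ be a covering set. It contains the guards, as they are
undominated. By (i), each triple is contained in $B$ or disjoint from it.
The triples $T_\ell$ and $T_{\bl}$ are not both disjoint from $B$, since
then nothing in $B$ would dominate~$\ell_1$. Therefore
$\alpha=\{\ell\mid T_{\bl}\not\subseteq B\}$ is an assignment with
$B-C=B_\alpha-C$, and (iii) gives $B=B_\alpha$. If $\alpha$ does not
satisfy $\varphi$, then $B$ contains a clause. By (ii) it then contains
the triples of all $Y$-literals, so $\alpha$ contains no $Y$-literal.
Hence $\alpha$ is legal.

Conversely, let $\alpha$ be legal. We check \eqref{eq:fix}
for~$B_\alpha$. Guards are never excluded, clauses are handled by (iii),
and no $\ell_i\in B_\alpha$ is excluded, by (i). Finally, let
$\ell_i\notin B_\alpha$, so that $\bl\in\alpha$. If $\ell$ is a
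$Y$-literal then, by legality, $B_\alpha$ contains no clause. In any case,
then, the only member of $B_\alpha$ that $\ell_i$ dominates is
$\bl_{i+1}$. The alternative $\bl_{i-1}\in B_\alpha$ dominates both
$\ell_i$ and $\bl_{i-2}=\bl_{i+1}$, so it covers~$\ell_i$.
\end{proof}

\section{Proof of Theorem~\ref{thm:results}}
\label{sec:proofs}

Fix either direction. We use the constructions only through
Lemma~\ref{lem:main}.

\subsection{Lower Bounds}

The empty assignment is legal, so every graph given by
Lemma~\ref{lem:main} has the covering set $B_\emptyset=A$. We may add
unused variables to ensure $|V|\geq2$. By the definition of $B_\alpha$,
\begin{equation}
\label{eq:order}
B_\beta\subseteq B_\alpha\iff\alpha\subseteq\beta,
\qquad\text{and}\qquad
|B_\alpha|=|A|-3|\alpha|-s(\alpha),
\end{equation}
where $s(\alpha)$ is the number of clauses that $\alpha$ satisfies.

\begin{claim}
\label{cla:minimal}
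The minimal covering sets are the sets $B_\alpha$ such that either
$\alpha$ is a model, or $\alpha$ assigns exactly the variables in $X$ and
extends to no model.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:main} and \eqref{eq:order}, we must find the
inclusion-maximal legal assignments. Models are legal, so an assignment
that extends to a model is maximal legal if and only if it is itself a
model. If $\alpha$ extends to no model, then neither $\alpha$ nor any of
its extensions satisfies $\varphi$, and the legal ones among them are
those without $Y$-literals. Such an $\alpha$ is maximal legal if and only
if it assigns exactly~$X$.
\end{proof}

We apply this with $Y=V$, with a general partition, and with
$Y=\emptyset$.

\begin{theorem}
\label{thm:np}
Both \textup{\textsc{Size}} problems are \np-hard. Both
\textup{\textsc{Test}} problems, both \textup{\textsc{Unique}} problems,
and \mc{Member-All} are \conp-hard. Neither \textup{\textsc{Find}} problem
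is solvable in polynomial time unless $\p=\np$.
\end{theorem}

\begin{proof}
Given a CNF formula $\varphi$, add an unused variable $v$ and take $Y=V$.
If $\varphi$ is unsatisfiable, then by Claim~\ref{cla:minimal} the only
minimal covering set is $B_\emptyset=A$. If $\varphi$ is satisfiable, the
minimal covering sets are the sets $B_\alpha$ for the models~$\alpha$.
They all have size $|A|-3|V|-|C|<|A|$. As $v$ can take either value, there
are at least two of them, and one omits~$v_0$. In both cases the minimal
and the minimum-size covering sets coincide.

Thus, for either notion, each of the following is equivalent to the
unsatisfiability of~$\varphi$: no such set has size at most $|A|-1$; $A$
is such a set; there is exactly one such set; all such sets contain $v_0$;
an algorithm for \textsc{Find} outputs~$A$.
\end{proof}

\begin{theorem}
\label{thm:sigma}
\mc{Member} is \sigmatwo-hard.
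\end{theorem}

\begin{proof}
Given a CNF formula and a subset $X$ of its variables, add a new variable
$y$ and the unit clause $d=(y)$, and let $Y=V-X$. This does not change
which assignments to $X$ extend to a model. We have $d\in B_\alpha$ if and
only if $y\notin\alpha$. Every model contains $y$, and no assignment to
$X$ does. By Claim~\ref{cla:minimal}, therefore, $d$ lies in some minimal
covering set if and only if some assignment to all of $X$ extends to no
model.
\end{proof}

\begin{theorem}
\label{thm:theta}
\msc{Member} and \msc{Member-All} are \thetatwo-hard.
\end{theorem}

\begin{proof}
Let $L\in\thetatwo$, and suppose that on input $w$ a machine for $L$ asks
in parallel whether $\psi_1,\dots,\psi_q$ are satisfiable. By the
Cook--Levin theorem we can compute a CNF formula $\chi$, with variables
including $b_1,\dots,b_q$ and $v$, such that values for these $q+1$
variables extend to a model of $\chi$ exactly when
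\begin{itemize}
\setlength{\itemsep}{0pt}
\item $\psi_j$ is satisfiable for every $j$ with $b_j$ true, and
\item $v$ is true if and only if the machine accepts $w$ on receiving the
  answers $b_1,\dots,b_q$.
\end{itemize}
Let $\varphi$ consist of $q+1$ copies of each clause of $\chi$ and the
unit clauses $(b_1),\dots,(b_q)$. Call an assignment to all variables
\emph{optimal} if it satisfies as many clauses of $\varphi$ as possible.
The formula $\chi$ has a model (make every $b_j$ false), and this model
violates at most $q$ clauses of~$\varphi$. So the optimal assignments are
the models of $\chi$ with the most true~$b_j$. In these, $b_1,\dots,b_q$
are the correct oracle answers, and hence $v$ is true if and only if
$w\in L$.

Now take $Y=\emptyset$, so that every assignment is legal. By
\eqref{eq:order}, the minimum-size covering sets are the sets $B_\alpha$
with $\alpha$ optimal. They all contain $v_0$ if $w\in L$, and none does
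if $w\notin L$.
\end{proof}

\subsection{Upper Bounds}

\begin{theorem}
\label{thm:upper}
Each decision problem in Table~\ref{tab:results} belongs to the class
given there as its upper bound.
\end{theorem}

\begin{proof}
Condition~\eqref{eq:fix} can be checked in polynomial time, and every
covering set contains a minimal one. Both \textsc{Size} problems therefore
ask whether some covering set has at most $k$ elements, which is in~\np.
Likewise, \mc{Member-All} asks whether every covering set contains $d$,
which is in~\conp. The \textsc{Test} problems are in \conp, since a
covering set $M$ is refuted by a covering set that is properly contained
in $M$ or is smaller than $M$, respectively. Guessing a set that contains
$d$ and querying \mc{Test} puts \mc{Member} in~\sigmatwo.

For the other problems, ask the following \np{} questions in parallel, for
all $x\in A$ and $k\leq|A|$: Does some covering set of size at most $k$
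contain~$x$? Does some covering set of size at most $k$ omit~$x$? The
answers show whether a covering set exists, and if none does we are done.
Otherwise they give the minimum size $k^*$. The answers for $k=k^*$ give
the union and the intersection of the minimum-size covering sets. This
decides \msc{Member} and \msc{Member-All}, and also \msc{Unique}, which
holds if and only if the union equals the intersection. The answers for
$k=|A|$ give the intersection of all covering sets, and \mc{Unique} holds
if and only if this intersection is itself a covering set. So these four
problems are in~\thetatwo.
\end{proof}

Theorems~\ref{thm:np}--\ref{thm:upper} together prove
Theorem~\ref{thm:results}.

\end{document}
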